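\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\ex}{{\rm e}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title{Generic Uniqueness of Viscosity Solutions of\\ Hybrid Control Systems without Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

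\begin{document}
\maketitle

\begin{abstract}
The value function of a hybrid control problem is known to be the unique viscosity solution of a quasivariational inequality when all trajectories cross the jump sets transversally. We show that, for typical jump sets, uniqueness holds with no such condition. In finite horizon we allow an arbitrarily degenerate controlled diffusion. For almost every smooth time dependent perturbation of the autonomous jump set, and for a Baire generic one, the comparison principle holds almost everywhere. For the Dirichlet problem for any degenerate Bellman equation with bounded Lipschitz coefficients, the domains where this fails lie on countably many Lipschitz hypersurfaces. For the deterministic infinite horizon problem we prove generic uniqueness with time independent jump sets, provided the system cannot come to rest on the boundary of the autonomous jump set. An example shows that this proviso cannot be removed.
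\end{abstract}

\noindent{\bf Key words.} hybrid control, viscosity solution, quasivariational inequality, grazing, exit time problem, generic uniqueness

\smallskip
\noindent{\bf AMS subject classifications.} 34A38, 35D40, 49L20, 49L25

\section{Introduction}

A hybrid control system couples a controlled differential equation with discrete transitions. Mechanisms with impacts, gearboxes and traffic protocols are common examples; see \cite{BBM,GST}.

In the model of Branicky, Borkar and Mitter \cite{BBM}, the state has to jump when it hits an autonomous jump set $A$, also called the guard, and may jump when it lies in a controlled jump set $C$. Dynamic programming leads to a quasivariational inequality (QVI). Dharmatti and Ramaswamy \cite{DR} proved that the value function is its unique viscosity solution. Barles, Dharmatti and Ramaswamy \cite{BDR} extended this to unbounded costs and to finite horizon. Target problems are treated in \cite{HOH} and monotone schemes in \cite{FZ}.

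This theory rests on a transversality condition: at each point of $\partial A$, every admissible velocity points strictly into $A$. The question of relaxing it goes back to \cite{BBM}. The condition is not generic. If $A$ is a ball in which one of the vector fields has no zero, it fails by Brouwer's theorem, and it fails for all nearby guards. Without it some trajectories graze the guard, the value function is discontinuous, and the QVI may have solutions which differ on an open set.

The difficulty is already present in exit time problems, where the game stops at the first hit. For first order equations, Barles and Perthame \cite{BP} identified a minimal and a maximal solution, which differ in general; see also \cite{Is,BC}. For degenerate second order equations, the comparison results of Barles and Burdeau \cite{BB}, Barles and Rouy \cite{BR} and Chaumont \cite{Ch} require conditions on the drift and the diffusion in the direction normal to the boundary.

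In this paper we prove that uniqueness is generic, although transversality is not. The dynamics, the transition map and the costs are fixed, and only the jump sets are perturbed.
\begin{enumerate}
\item In finite horizon, for any controlled diffusion, and in particular for any deterministic system, the QVI has a comparison principle almost everywhere for a typical time dependent guard. Here ``typical'' holds in the sense of both measure and category. The solution is then unique, and continuous, at almost every point (Theorem \ref{th:fin}).
\item For the exit time problem with a time independent domain, the exceptional domains have codimension one (Theorem \ref{th:exit}).
\item For the deterministic infinite horizon problem, a Baire generic time independent guard gives uniqueness up to lower semicontinuous envelopes, as long as $0\notin{\rm co}\,f(x,U)$ on its boundary (Theorem \ref{th:inf}). This condition does not involve the normal to the guard. Without it, uniqueness can fail for an open set of guards (Proposition \ref{pr:ex}).
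\end{enumerate}
To our knowledge these results are new even for first order exit time problems. Our subject is the behaviour at the jump sets, so we take bounded data and finitely many discrete states. The growth questions of \cite{BDR} are not pursued.

When a problem depends monotonically on a parameter, uniqueness for all but countably many values is a familiar fact, as for the fattening of level sets in \cite{BSS}. This disposes of $C$. It does not apply to $A$, since a forced jump helps the controller at some places and hurts at others. We use an almost maximal subsolution to decide where $A$ should grow and where it should shrink. The convexity of the Hamiltonian then shows that, after this perturbation, the \emph{largest} solution is almost as small as the \emph{smallest} solution was before. Such a drop can occur only countably often on a line.

Section 2 contains the model, the assumptions and the QVI. In section 3 we build continuous approximations of the extremal solutions. Section 4 treats the exit time problem, where the main argument is seen most easily. The finite horizon problem is treated in section 5, and the infinite horizon problem and the counterexample in section 6.

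\section{Preliminaries}

The state space $\Om$ is the disjoint union of finitely many spaces $\Om_i=\R^{d_i}$. Between jumps the state follows
\[
dX=f(t,X,a)\,dt+\sigma(t,X,a)\,dW,\qquad a\in U .
\]
The model of \cite{BBM,BDR} is the case $\sigma=0$. On hitting $A$ at $x$, the state jumps to $g(x,\nu)$ at cost $C_a(x,\nu)$, where $\nu\in\cV$ is a discrete control. From $x\in C$ the controller may move it to any point $y$ of the destination set $D$, at cost $C_c(x,y)$. On $A\cap C$ either jump may be used. The running cost is $K(t,x,a)$ and the terminal cost is $h(x)$. We assume the following.

\medskip
\noindent{\bf(A1)}: $U$ and $\cV$ are compact metric spaces. The functions $f$ and $\sigma$ are bounded, uniformly continuous, and Lipschitz in $x$ uniformly in $(t,a)$.

\noindent{\bf(A2)}: $D$ is compact, $\cO\subset\Om$ is open, $\overline\cO\cap D=\emptyset$, and $g:\cO\times\cV\to D$ is continuous.

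\noindent{\bf(C1)}: $K$ and $h$ are nonnegative, bounded and uniformly continuous.

\noindent{\bf(C2)}: $C_a$ on $\cO\times\cV$ and $C_c$ on $\Om\times D$ are bounded, continuous, and at least $C'>0$.

\medskip
The jump sets are
\[
A=\{\psi\le0\},\qquad C=\{\chi\le r\}.
\]
Here $\chi$ is a fixed continuous function on $\Om$, $r\in\R$, and $\psi$ is a \emph{guard function}. This means that $\psi$ is continuous, $|\psi|\to\infty$ as $|x|\to\infty$, and $\psi>0$ for $x\notin\cO$. In finite horizon $\psi$ is defined on $[0,T]\times\Om$, and in stationary problems on $\Om$. Every closed subset of $\cO$ with compact boundary has this form. We put $\rho_\psi=\min(1,\inf_{x\notin\cO}\psi)>0$.

For $\sigma=0$, the finite horizon value function $V(t,x)$ is the infimum over all controls of
\[
\int_t^TK\,ds+\sum C_a+\sum C_c+h(X(T)),
\]
jumps at time $T$ being included. In infinite horizon the data do not depend on $t$, there is no terminal cost, and a cost paid at time $s$ is multiplied by $\ex^{-\la s}$, with $\la>0$. Set
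\begin{gather*}
Mu(x)=\inf_{\nu\in\cV}\{u(g(x,\nu))+C_a(x,\nu)\},\qquad
Nu(x)=\inf_{y\in D}\{u(y)+C_c(x,y)\},\\
H(t,x,p,Y)=\sup_{a\in U}\{-\tfrac12{\rm tr}(\sigma\sigma^TY)-f\cdot p-K\}.
\end{gather*}
The operators $M$ and $N$ act at fixed $t$. They are monotone and concave, commute with the addition of constants, and preserve upper and lower semicontinuity. The infima are attained when $u$ is lower semicontinuous (l.s.c.).

In stationary problems we write $E[u]=\la u+H(x,Du,D^2u)$. In finite horizon we work on $(0,T]\times\Om$ and write
\[
E[u]=-u_t+H(t,x,Du,D^2u)\quad\text{for }t<T,\qquad E[u]=u-h\quad\text{for }t=T .
\]
Differential inequalities are understood in the viscosity sense. The quasivariational inequality is
\begin{equation}\tag{QVI}
u=\min(Mu,Nu)\ \text{ in }A,\qquad \max(E[u],u-Nu)=0\ \text{ outside }A,
\end{equation}
where the terms containing $N$ are omitted outside $C$. As in \cite{Is,BDR}, either of the adjacent conditions is accepted on an interface. To state this, let $\Theta v$ be the minimum of $Mv$, counted only where $\psi\le0$, and $Nv$, counted only where $\chi\le r$. We set $\Theta v=+\infty$ where neither is counted. If $v$ is l.s.c., so is $\Theta v$.

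\begin{definition}
A bounded upper semicontinuous (u.s.c.) function $u$ is a subsolution of (QVI) if $u\le Nu$ on $\{\chi<r\}$, $u\le Mu$ on $\{\psi<0\}$, and $E[u]\le0$ at every point where $\psi>0$ or $u>Mu$. A bounded l.s.c. function $v$ is a supersolution if $\psi\ge0$ and $E[v]\ge0$ at every point where $v<\Theta v$. A bounded function $u$ is a solution if its envelopes $u^*$ and $u_*$ are a subsolution and a supersolution respectively.
\end{definition}

\begin{theorem}[Quasivariational Inequality]\label{th:qvi}
If $\sigma=0$, the value function $V$ is a solution of {\rm(QVI)}.
\end{theorem}

\begin{proof}
Travelling from $D$ to $A$ takes a time bounded below, so $V$ is bounded. The inequalities $V\le MV$ on $A$ and $V\le NV$ on $C$ pass to $V^*$ on $\{\psi<0\}$ and $\{\chi<r\}$.

Suppose that $\psi(z)>0$ or $V^*(z)>MV^*(z)$, and take $z_n\to z$ with $V(z_n)\to V^*(z)$. For large $n$, a trajectory from $z_n$ with constant control does not hit $A$ during a fixed short time. Otherwise we would get $\psi(z)\le0$ and $V^*(z)\le MV^*(z)$. The usual dynamic programming argument \cite[Chapter V]{BCD} then gives $E[V^*]\le0$ at $z$.

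Similarly, let $V_*(z)<\Theta V_*(z)$ and $V(z_n)\to V_*(z)$. Almost optimal trajectories from $z_n$ make no jump during a fixed short time. Hence $\psi(z)\ge0$, and the usual argument gives $E[V_*]\ge0$ at $z$.
\end{proof}

We now say what a typical guard is. Fix a guard function $\psi_0$ and a separable Banach space $\cX$ which contains $C_c^\infty$ and is continuously embedded in the bounded continuous functions. An example is $C_0^k$, for any $k$. Let $\cG$ be the open set of guard functions in $\psi_0+\cX$.

Fix also a countable set $\cE=\{e_n\}\subset C_c^\infty$ whose restrictions to each compact set are dense in the continuous functions on that set. Let $\kappa(t)=\ex^{-1/t}$ for $t>0$ and $\kappa(t)=0$ for $t\le0$. In finite horizon we require $\cE$ to be stable under multiplication by $\kappa(t-\tau)$, for $\tau\in T\mathbb Q$. The set $\cE$ does not depend on the dynamics or the costs.

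\begin{definition}
A subset of $\psi_0+\cX$ is \emph{thin} if it is covered by countably many universally measurable sets $Y$, for each of which there is $e\in\cE$ such that $\{s:\psi+se\in Y\}$ is countable for every $\psi$.
\end{definition}

This is a variant of Aronszajn's null sets; see \cite[Chapter 6]{BL}. Let $\xi_n$ be independent random variables without atoms such that $\sum\xi_ne_n$ converges in $\cX$ almost surely. By Fubini's theorem, for every $\psi$, the function $\psi+\sum\xi_ne_n$ avoids a given thin set with probability one. The $\xi_n$ may be taken bounded and as small as we wish. Hence a thin set has empty interior, and its complement is prevalent in the sense of \cite{HSY}.

\section{Continuous approximations}

In this section the horizon is finite and controlled jumps are allowed everywhere, that is, $C=\Om$. General sets $C$ are recovered at the end of section 5. We use the following standard local facts for $t<T$; see \cite[sections 4, 6 and 8]{CIL}.
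\begin{itemize}
\item[(F1)] The inequality $E\le0$ is stable under maxima, u.s.c. envelopes of bounded suprema, and upper half-relaxed limits.
\item[(F2)] It is stable under convex combinations. This follows from the theorem on sums, since $H$ is a supremum of affine functions.
\item[(F3)] If $E[u]\le-c<0$ and $E[v]\ge0$ in an open set, then $u-v$ has no local maximum there.
\item[(F4)] For a continuous subsolution, the viscosity inequality also holds at maxima relative to $\{t\ge t_0\}$. One adds $\alpha/(t-t_0)$ to the test function and lets $\alpha\to0$.
\end{itemize}

\begin{definition}
Let $|\rho|<\rho_\psi$. A bounded u.s.c. function $u$ is a \emph{$\rho$-subsolution} if $u\le Nu$ everywhere, $u\le Mu$ on $\{\psi<-\rho\}$, and $E[u]\le0$ at every point where $\psi>\rho$ or $u>Mu$. If $\rho=-\delta<0$, we call $u$ \emph{strong}, with margin $\delta$.
\end{definition}

Thus a strong subsolution satisfies both $E[u]\le0$ and $u\le Mu$ near $\{\psi=0\}$. The class of $\rho$-subsolutions grows with $\rho$, contains $0$, and is stable under maxima. Strong subsolutions form a convex set, by (F2) and the concavity of $M$ and $N$. Moreover,
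\begin{equation}\label{shift}
\text{a $\rho$-subsolution for $\psi'$ is a $(\rho+\|\psi-\psi'\|_\infty)$-subsolution for $\psi$.}
\end{equation}

Fix smooth functions $\zeta,\zeta_1:\Om\to[0,1]$, equal to $0$ near $D$ and to $1$ outside a compact set, such that $\zeta=1$ near $\overline\cO$ and $\zeta_1=1$ on the support of $\zeta$. For $c$ large, the function
\[
\beta(t,x)=\sup h+\zeta(x)\sup C_a+c(T-t)
\]
satisfies $E[\beta]\ge0$ everywhere and $\beta\ge M\beta$ in $\cO$. Put $B=1+\sup\beta$. This constant depends neither on $\psi$ nor on $C_c$.

\begin{proposition}\label{pr:w}
Consider the problem with horizon $\tau\le T$ and a continuous terminal cost $\hat h$ such that $0\le\hat h\le\beta(\tau,\cdot)$. Let $-\rho_\psi<\rho<\rho'<\rho_\psi$. There is a continuous $\rho'$-subsolution $w$, with $0\le w\le\beta$, such that
\begin{itemize}
\item[\rm(a)] $u\le w$ for every $\rho$-subsolution $u$;
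\item[\rm(b)] $w\ge\min(Mw,Nw)$ on $\{\psi\le\rho\}$;
\item[\rm(c)] if $\rho'\le0$, then $w\le v$ for every supersolution $v$ of {\rm(QVI)}.
\end{itemize}
\end{proposition}

\begin{proof}
Choose continuous functions $k_1,k_2$ with values in $[0,\infty]$ such that
\[
k_1=0\text{ on }\{\psi\le-\rho'\},\quad k_1=\infty\text{ on }\{\psi\ge-\rho\},\quad
k_2=0\text{ on }\{\psi\le\rho\},\quad k_2=\infty\text{ on }\{\psi\ge\rho'\}.
\]
Set $Pu=\min(Nu,Mu+k_1)$ and $Qu=Mu-k_2$, with $Pu=Nu$ and $Qu=-\infty$ outside $\cO$. We solve the double obstacle problem
\begin{equation}\label{soft}
\max\{u-Pu,\ \min(E[u],u-Qu)\}=0 .
\end{equation}
Its subsolutions satisfy $u\le Pu$, and $E[u]\le0$ wherever $u>Qu$. Its supersolutions satisfy $v\ge Qv$ and $E[v]\ge0$ wherever $v<Pv$.

\step{1} We prove comparison for \eqref{soft}, using the scaling device of \cite{BDR}. Let $u$ be a subsolution and $v$ a supersolution. Set
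\[
\Psi=c\,\zeta(x)(1+|x|^2)^{1/2}+c'(\tau-t)+1/t,\qquad c=2\|u\|_\infty+\sup C_a,
\]
with $c'$ so large that $E[-\Psi]\le-1$ for $t<\tau$. If $u\le v$ fails, then for some $\theta\in(0,1)$ the function $\Phi=\theta u-v-(1-\theta)\Psi$ has a positive maximum, at a point $\bar z=(\bar t,\bar x)$.

Suppose that $v\ge Pv$ at $\bar z$. Let $z'\in\{\bar t\}\times D$ be the destination of a jump which realizes $Pv(\bar z)$. Using this jump in $u\le Pu$, we get
\[
(\theta u-v)(\bar z)\le(\theta u-v)(z')-(1-\theta)C'.
\]
Since $\Psi(z')\le\Psi(\bar z)$, this contradicts maximality. So $v<Pv$, and hence $v\ge Qv$, at $\bar z$.

Suppose next that $u\le Qu$ at $\bar z$. Then $\bar x\in\cO$ and $k_2(\bar z)\le c$. With $z'$ realizing $Mv(\bar z)$, we get
\[
(\theta u-v)(\bar z)\le(\theta u-v)(z')+(1-\theta)(c-C').
\]
Since $\Psi(\bar z)-\Psi(z')\ge c$, this is again impossible.

Thus $u>Qu$ and $v<Pv$ at $\bar z$. If $\bar t=\tau$, then $u\le\hat h\le v$ there, so $\Phi(\bar z)\le0$, a contradiction. If $\bar t<\tau$, take $\alpha>0$ small and put
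\[
\tilde u=\max(u,\,u(\bar z)-\alpha),\qquad \tilde v=\min\big(v,\,v(\bar z)+\alpha-\|K\|_\infty(t-\bar t)\big).
\]
As $Qu$ is u.s.c. and $Pv$ is l.s.c., we have $E[\tilde u]\le0\le E[\tilde v]$ near $\bar z$. The function $\theta\tilde u-(1-\theta)\Psi-\tilde v$ still has a local maximum at $\bar z$. This contradicts (F3).

\step{2} We apply Perron's method. Let $w$ be the supremum of all subsolutions of \eqref{soft}. Since $0$ is a subsolution and $\beta$ a supersolution, $0\le w\le\beta$. By upper semicontinuity, $w^*\le Pw^*$.

Let $w^*>Qw^*$ at $\bar z$, and choose $m<w^*(\bar z)$ with $Qw^*<m$ near $\bar z$. For every subsolution $u$, the function $\max(u,m)$ satisfies $E\le0$ for $t<\tau$ in this neighbourhood. If $\bar t<\tau$, (F1) gives $E[w^*]\le0$ at $\bar z$. If $\bar t=\tau$ and $w^*(\bar z)>\hat h(\bar x)$, we may take $m>\hat h$ near $\bar x$. Then all the functions $\max(u,m)$ equal $m$ at $t=\tau$. Comparison in a small cylinder bounds them by $m+c|x-\bar x|^2+c'(\tau-t)$, with $c,c'$ large, contradicting $m<w^*(\bar z)$. So $w^*$ is a subsolution, and $w=w^*$.

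Now let $w_*<Pw_*$ at $\bar z$. If $w_*<Qw_*$ there, then $w<\min(Pw,Qw)$ at some nearby point. Raising $w$ slightly at that single point gives a larger subsolution, which is impossible. If $E[w_*]\ge0$ fails at $\bar z$, the bump construction of \cite[Lemma 4.4]{CIL} gives a larger subsolution, because a small bump stays below $Pw_*$. For $\bar t=\tau$ the bump is $w_*(\bar z)+\alpha-c|x-\bar x|^2-c'(\tau-t)$. So $w_*$ is a supersolution, and $w$ is continuous by Step 1.

\step{3} By the choice of $k_1$ and $k_2$, every $\rho$-subsolution is a subsolution of \eqref{soft}, and every subsolution of \eqref{soft} is a $\rho'$-subsolution. This gives (a). At each point $w\ge Pw$ or $w\ge Qw$, which gives (b). If $\rho'\le0$, then $k_1=0$ on $\{\psi\le0\}$ and $k_2=\infty$ on $\{\psi\ge0\}$. Supersolutions of (QVI) are then supersolutions of \eqref{soft}, which gives (c).
\end{proof}

The argument of Step 2, applied to (QVI) itself, shows that its largest subsolution is a solution. So solutions exist for $\sigma\ne0$ too. In that case our results concern the equation, and we do not discuss its probabilistic interpretation.

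Define
\[
V_\psi^+=\inf_{\rho>0}\ \sup\{u: u\text{ is a $\rho$-subsolution}\},\qquad
V_\psi^-=\sup\{u: u\text{ is a strong subsolution}\}.
\]
By Proposition \ref{pr:w}, $V^+_\psi$ is the decreasing limit of continuous $\rho_n$-subsolutions with $\rho_n\downarrow0$, and $V^-_\psi$ is the increasing limit of continuous strong subsolutions. For every subsolution $u$ and supersolution $v$,
\begin{equation}\label{sandwich}
u\le V_\psi^+,\qquad V_\psi^-\le v,\qquad 0\le V^-_\psi\le V^+_\psi\le B .
\end{equation}
By \eqref{shift}, $V^+_\psi(z)$ is u.s.c. and $V^-_\psi(z)$ is l.s.c. in the pair $(\psi,z)$. Our task is to show that $V^+_\psi=V^-_\psi$ almost everywhere for typical $\psi$.

\section{Uniqueness - Exit Time Problem}

Let $\Om=\cO=\R^d$, let the data be independent of $t$, and replace $Mu$ by $h$ and $Nu$ by $+\infty$. Then (QVI) becomes
\begin{equation}\label{dir}
\la u+H(x,Du,D^2u)=0\ \text{ in }\{\psi>0\},\qquad u=h\ \text{ in }\{\psi\le0\}.
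\end{equation}
This includes the generalized Dirichlet problem of \cite[section 7]{CIL}: one extends subsolutions by a small constant, and supersolutions by a large one, outside the closure of the domain.

Here subsolutions are at most $B=1+\max(\sup h,\sup K/\la)$ and supersolutions are nonnegative. The value $\infty$ in $k_1,k_2$ can therefore be replaced by $B$. Then \eqref{soft} is a local equation with two continuous obstacles, to which the comparison theorem and Perron's method of \cite{CIL} apply. So Proposition \ref{pr:w} and \eqref{sandwich} remain valid, with $B$ in place of $\beta$.

A Lipschitz hypersurface in a Banach space is the graph of a Lipschitz function over a closed hyperplane. It is nowhere dense, and null for every nondegenerate Gaussian measure \cite[Chapter 6]{BL}.

\begin{theorem}\label{th:exit}
Assume {\rm(A1)} and {\rm(C1)}, and let $\mu$ be a Borel probability measure on $\R^d$. For all $\psi\in\cG$ outside a countable union of Lipschitz hypersurfaces, $V^+_\psi=V^-_\psi$ on a set of full $\mu$-measure. On that set $u\le v$ for every subsolution $u$ and supersolution $v$ of \eqref{dir}.
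\end{theorem}

\begin{proof}
In Step 1 we find an open cone of perturbations which bring $\int V^+d\mu$ down almost to $\int V^-_\psi d\mu$. In Step 2 we conclude.

\step{1} Fix $\psi\in\cG$ and $\ep\in(0,1)$. Take a continuous strong subsolution $w\ge0$ with $\int w\,d\mu\ge\int V^-_\psi d\mu-\ep^2$. Put $\gamma=h-w$ and $\Sigma=\{|\psi|\le1\}$. Since $\Sigma$ is compact, there is $e\in\cE\setminus\{0\}$ with
\[
e\le-2\ \text{ on }\Sigma\cap\{\gamma\le\ep\},\qquad e\ge2\ \text{ on }\Sigma\cap\{\gamma\ge2\ep\}.
\]
Let $\psi'=\psi+se'$, where $\|e'-e\|_\infty\le1$ and $0<s(\|e\|_\infty+2)<1/2$. Then
\begin{equation}\label{push}
\psi>-\tfrac s2,\ \gamma\ge2\ep\ \Longrightarrow\ \psi'>\tfrac s2,\qquad\qquad
\psi<\tfrac s2,\ \gamma\le\ep\ \Longrightarrow\ \psi'<-\tfrac s2 .
\end{equation}
Let $u$ be an $(s/2)$-subsolution for $\psi'$ with $u\ge V^+_{\psi'}$. Set
\[
Z=\max(w,u-2\ep),\qquad \tilde w=w+\frac\ep B(Z-w).
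\]
We claim that $\tilde w$ is a strong subsolution for the original $\psi$. Let $\delta\le s/2$ be a margin for $w$.

Consider a point where $\psi>-\delta$. If $Z=w$ there, a test function for $Z$ is one for $w$, so $E[Z]\le0$. Otherwise $Z=u-2\ep>w$. If $\gamma<2\ep$, this gives $u>h$. If $\gamma\ge2\ep$, then $\psi'>s/2$ by \eqref{push}. In both cases $E[u]\le0$, and hence $E[Z]\le0$. By (F2), $E[\tilde w]\le0$ on $\{\psi>-\delta\}$.

Consider a point where $\psi<\delta$, so that $w\le h$. If $\gamma>\ep$, then $\tilde w\le w+\ep<h$. If $\gamma\le\ep$, then $u\le h$ by \eqref{push}, so again $\tilde w\le h$. This proves the claim.

It follows that $\tilde w\le V^-_\psi$, and so $\frac\ep B\int(Z-w)\,d\mu\le\ep^2$. Since $u\le Z+2\ep$, we obtain
\begin{equation}\label{drop}
\int V^+_{\psi'}\,d\mu\le\int V^-_\psi\,d\mu+(2+B)\ep .
\end{equation}

\step{2} For $q\in\mathbb Q$, $e\in\cE\setminus\{0\}$ and an integer $m>2/\|e\|_\cX$, let $Y$ be the set of $\psi\in\cG$ such that
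\[
\int V^+_\psi d\mu>q,\qquad \int V^+_{\psi+se'}\,d\mu\le q\quad\text{whenever }0<s<\tfrac1m,\ \|e'-e\|_\cX<\tfrac1m .
\]
By \eqref{drop}, every $\psi$ with $\int V^+_\psi d\mu>\int V^-_\psi d\mu$ lies in one of these countably many sets.

Cut $Y$ into countably many pieces of diameter less than $\|e\|_\cX/(2m)$. Two points of one piece cannot differ by $se'$ with $s>0$ and $\|e'-e\|_\cX<1/m$, for this would force $s<1/m$. Write their difference as $y+se$, with $y$ in a fixed closed hyperplane complementary to $e$. Then $|s|\le m\|y\|_\cX$. So each piece lies on a Lipschitz hypersurface. The last assertion follows from \eqref{sandwich}.
\end{proof}

\begin{remark}
Take $d=2$, $f=(1,0)$, $\sigma=0$, $K=1$, $h=0$, and let $A$ be a disc. The value function jumps across two half-lines tangent to $A$, and this persists for nearby guards. So comparison cannot hold at every point, even generically. If $\mu$ is a Dirac mass on one of these half-lines, the exceptional guards contain a hypersurface. Thus codimension one is optimal.
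\end{remark}

\section{Uniqueness - Finite Horizon Problem}

We now state the main result. It needs no regularity of the jump sets, no distance between $A$ and $C$, and no compatibility condition on the terminal cost such as (D1) of \cite{BDR}. The measure $\mu$ may be equivalent to Lebesgue measure, and may also charge prescribed initial points.

\begin{theorem}\label{th:fin}
Assume {\rm(A1), (A2), (C1), (C2)}, and let $\mu$ be a Borel probability measure on $(0,T]\times\Om$. There is a thin and meagre set $\cN\subset\cG$ with the following property. For $\psi\in\cG\setminus\cN$ and all but countably many $r$, there is a Borel set $S$ with $\mu(S)=1$ such that
\[
u\le v\quad\text{on }S
\]
for every subsolution $u$ and supersolution $v$ of {\rm(QVI)}. In particular, all solutions coincide on $S$ and are continuous at each point of $S$. If $\sigma=0$, they equal the value function there.
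\end{theorem}

The proof of Theorem \ref{th:exit} does not apply as it stands. The boundary value $Mu$ is discontinuous and depends on $u$, and the controller may aim the jumps at the null set where $V^+$ and $V^-$ differ. We therefore work on one short time interval at a time. On an interval of length $\Delta$ the guard influences the values on $D$ only by $O(\Delta^2)$, and these errors add up to $O(\Delta)$.

\begin{proof}
We take $C=\Om$ until Step 5. Step 1 interpolates between $V^+$ and $V^-$. Steps 2 and 3 prove the estimate for one time interval. Step 4 adds up these estimates, and Step 5 treats general sets $C$.

\step{1} Let $\tau>0$ and $0<\rho<\rho_\psi$. Let $\cS_\tau(\psi,\rho)$ be the set of $u\ge0$ which are $\rho'$-subsolutions for some $\rho'<\rho$, and which satisfy the conditions for a strong subsolution, with one fixed margin, at all points with $t<\tau$. Put
\[
F_\tau(\psi,\rho)=\sup_{u\in\cS_\tau(\psi,\rho)}\int u\,d\mu,\qquad F_\tau(\psi)=\inf_{\rho>0}F_\tau(\psi,\rho).
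\]
By \eqref{shift}, $F_\tau(\cdot,\rho)$ is l.s.c., so $F_\tau$ is a Borel function on $\cG$. We have
\begin{equation}\label{ends}
F_\tau(\psi)=\int V^-_\psi d\mu\quad\text{for }\tau>T,\qquad\quad F_\tau(\psi)\ge\int_{\{t\ge2\tau\}}V^+_\psi d\mu .
\end{equation}
For the second relation, let $\ell(t)$ be smooth and nonincreasing, equal to $B$ for $t\le\tau$ and to $0$ for $t\ge2\tau$. If $u$ is a $(\rho/2)$-subsolution, then $\max(u-\ell,0)$ belongs to $\cS_\tau(\psi,\rho)$.

Let $\Delta=T/n$ with $n$ large. Let $\tau=j\Delta$ with $2\le j\le n$, and write $\tau_\pm=\tau\pm\Delta$. We shall find a constant $c_*$, depending only on the data, such that for each $\psi\in\cG$ there is $e\in\cE$ with
\begin{equation}\label{key}
F_\tau(\psi+se)\le F_{\tau_+}(\psi)+c_*\Delta^2\qquad\text{for all small }s>0 .
\end{equation}

\step{2} We construct an almost maximal element of $\cS_{\tau_+}$. Let $T'=\min(\tau_+,T)$ and $L^a=\frac12{\rm tr}(\sigma\sigma^TD^2)+f\cdot D$. Set $c_1=B\sup|L^a\zeta|$, $c_2=1+c_1\sup|L^a\zeta_1|$ and
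\[
b(t,x)=B\zeta(x)+c_1(T'-t)\zeta_1(x)+c_2(T'-t)^2 .
\]
Then $b_t+L^ab\le0$ for $t\le T'$ and all $a$. Put $\ep=4c_2\Delta^2$, which we may assume is less than $1$. Choose $\rho$, and then $u_0\in\cS_{\tau_+}(\psi,\rho/4)$, such that
\[
F_{\tau_+}(\psi,\rho)\le F_{\tau_+}(\psi)+\ep^2/2,\qquad \int u_0\,d\mu\ge F_{\tau_+}(\psi)-\ep^2/2 .
\]
Let $\delta_0<\rho$ be a margin for $u_0$.

Let $w_2$ be given by Proposition \ref{pr:w} for the pair $(\rho/4,\rho/2)$, with horizon $T$ and terminal cost $h$. Let $w_1$ be given by it for the pair $(-\delta_0,-\delta_0/2)$, with horizon $T'$. For $w_1$ the terminal cost is $w_2(\tau_+,\cdot)$ if $\tau_+\le T$, and $h$ otherwise. Define $w=w_1$ for $t<\tau_+$ and $w=w_2$ for $t\ge\tau_+$.

Suppose that $\tau_+\le T$. At time $\tau_+$ we have $w_1\le w_2$ on $\{\psi\ge0\}$, and in particular on $D$. On $\{\psi\le0\}$, property (b) then gives
\[
w_1\le\min(Mw_1,Nw_1)\le\min(Mw_2,Nw_2)\le w_2 .
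\]
So $w$ is u.s.c., and $w\in\cS_{\tau_+}(\psi,\rho)$, by (F4) at the points with $t=\tau_+$. If we replace $u_0(\tau_+,\cdot)$ by the upper limit of $u_0$ from $\{t<\tau_+\}$, we get a $(-\delta_0)$-subsolution of the problem defining $w_1$. Hence $u_0\le w$, by (a). If $\tau_+>T$, both conclusions are immediate. In either case
\begin{equation}\label{almost}
\int w\,d\mu\le F_{\tau_+}(\psi,\rho)\le\int w\,d\mu+\ep^2 .
\end{equation}

Now let $u$ be any $(\rho/4)$-subsolution for $\psi$, and consider $y=\max(u-b,0)$ for $t\le T'$. This function vanishes near $\overline\cO$, since $u\le B$. Outside $\cO$ it satisfies the differential inequality and the terminal inequality of the problem defining $w_1$. Also $y\le Ny$, since $b(t,\cdot)$ takes its minimum at every point of $D$. So $y\le w_1$ by (a). As $b\le\ep$ on $[\tau_-,T']\times D$, we conclude that
\begin{equation}\label{landing}
Mu\le Mw+\ep\quad\text{for }\tau_-\le t<\tau_+,\qquad\quad u\le w\quad\text{for }t\ge\tau_+ .
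\end{equation}

\step{3} We prove \eqref{key}. The function $\gamma=Mw_1-w_1$ is continuous on the compact set $\Sigma=\{\tau_-\le t\le T',\ |\psi|\le\rho\}$. Choose $e_0\in\cE$ with
\[
e_0\le-1\ \text{ on }\Sigma\cap\{\gamma\le\ep\},\qquad e_0\ge1\ \text{ on }\Sigma\cap\{\gamma\ge2\ep\}.
\]
Let $e=\kappa(t-\tau_-)e_0$. For $0<s(1+\|e_0\|_\infty)<\rho/8$, put $\psi'=\psi+se$ and $k(t)=\frac s2\kappa(t-\tau_-)$. At a point with $\tau_-<t<\tau_+$ we have
\begin{align}
\psi>-k&\ \Longrightarrow\ \psi'>k,\ \text{ or the point is in $\Sigma$ and }\gamma<2\ep,\label{alt1}\\
\psi<k&\ \Longrightarrow\ \psi'<-k,\ \text{ or the point is in $\Sigma$ and }\gamma>\ep.\label{alt2}
\end{align}

Take any $u\in\cS_\tau(\psi',k(\tau))$. By \eqref{shift} it is a $(\rho/4)$-subsolution for $\psi$, so \eqref{landing} applies. Moreover $E[u]\le0$ where $\psi'>k$, and $u\le Mu$ where $\psi'<-k$. This holds for $t<\tau$ because $u$ is strong there, and for $t\ge\tau$ because $k(t)\ge k(\tau)$. Set
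\[
Z=\max(w,u-3\ep),\qquad\tilde w=w+\frac\ep B(Z-w).
\]
We claim that $\tilde w\in\cS_{\tau_+}(\psi,\rho)$. This function is u.s.c., and $\tilde w\le N\tilde w$ because $N$ is monotone and concave. Let $\delta$ be a common margin for $w$, relative to $\psi$, and for $u$, relative to $\psi'$. We check the remaining conditions in three ranges of time.

(i) For $t\ge\tau_+$ we have $\tilde w=w$, while $\tilde w\ge w$ everywhere. So at these points $\tilde w$ inherits from $w$ the conditions for a $(\rho/2)$-subsolution.

(ii) Choose $\alpha\in(0,\Delta)$ such that $|\psi'-\psi|\le\delta/2$ for $t<\tau_-+\alpha$. For these times both $u$ and $w$ are strong for $\psi$, with margin $\delta/2$. Hence so is $\tilde w$.

(iii) Let $\tau_-<t<\tau_+$. Consider first a point where $\psi>-\min(\delta,k)$. If $Z=w$ there, then $E[Z]\le0$. Otherwise $Z=u-3\ep>w$. By \eqref{alt1} and \eqref{landing}, either $\psi'>k$, or
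\[
u>w+3\ep>Mw+\ep\ge Mu .
\]
In both cases $E[u]\le0$, so $E[Z]\le0$. By (F2), $E[\tilde w]\le0$ on this relatively open set.

Consider next a point where $\psi<\min(\delta,k)$, so that $w\le Mw$. If $\gamma>\ep$, then $\tilde w\le w+\ep<Mw$. If $\psi'<-k$, then $u\le Mu\le Mw+\ep$, so $\tilde w\le Z\le Mw$. By \eqref{alt2} one of these cases occurs. Therefore $\tilde w\le Mw\le M\tilde w$.

Together, (ii) and (iii) show that $\tilde w$ is strong for $t<\tau_+$, with margin $\min(\delta/2,k(\tau_-+\alpha))$. This proves the claim. By \eqref{almost}, $\frac\ep B\int(Z-w)\,d\mu\le\ep^2$. Hence
\[
\int u\,d\mu\le\int w\,d\mu+(3+B)\ep\le F_{\tau_+}(\psi)+(4+B)\ep .
\]
Taking the supremum over $u$ gives \eqref{key}, with $c_*=4c_2(4+B)$.

\step{4} For $q\in\mathbb Q$ let $Y_q=\{\psi\in\cG:F_\tau(\psi)>q\}$. For $e\in\cE$ and $m\ge1$ let
\[
Y_{q,e,m}=\{\psi\in Y_q:\ \psi+se\notin Y_q\text{ for }0<s<1/m\}.
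\]
This set is coanalytic, hence universally measurable. On a line $s\mapsto\psi+se$, the parameters of its points are at least $1/m$ apart. So it is thin.

By \eqref{key}, every $\psi$ with $F_\tau(\psi)>F_{\tau_+}(\psi)+c_*\Delta^2$ lies in some $Y_{q,e,m}$. Discard these sets for all $n$ and $j$. For the remaining $\psi$, summing over $j$ and using \eqref{ends} gives
\[
\int_{\{t\ge4\Delta\}}V^+_\psi\,d\mu\le F_{2\Delta}(\psi)\le\int V^-_\psi\,d\mu+c_*T\Delta .
\]
Let $n\to\infty$. We find that $V^+_\psi=V^-_\psi$ $\mu$-almost everywhere, for all $\psi$ outside a thin set.

The function $\psi\mapsto\int(V^+_\psi-V^-_\psi)\,d\mu$ is u.s.c. The set where it is at least $1/m$ is closed in $\cG$ and thin, hence nowhere dense. So the exceptional set is also meagre.

\step{5} For an interval $I=[r_1,r_2]$ with rational ends $r_1<r_2$, let $\vartheta_I:\R\to[0,1]$ be continuous, equal to $0$ on the left of $I$ and to $1$ on its right. Let $V_I^\pm$ correspond to $C=\Om$ and the jump cost $C_c(x,y)+B\vartheta_I(\chi(x))$. Let $\cN$ be the union over $I$ of the exceptional sets of Step 4, and fix $\psi\notin\cN$. Put
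\[
\overline V_r=\inf_{r_2<r}V^+_I,\qquad\underline V_r=\sup_{r_1>r}V^-_I .
\]
Since $V^\pm$ increase with the jump cost, $\underline V_r\le\overline V_r$.

A supersolution $v$ for $C=\{\chi\le r\}$ is a supersolution of problem $I$ when $r_1>r$. So $v\ge\underline V_r$. A subsolution $u$ satisfies $u\le B$, because it is a subsolution for $C=\Om$ with the cost $C_c+2\|u\|_\infty$. Hence $\max(u,0)$ is a subsolution of problem $I$ when $r_2<r$. So $u\le\overline V_r$.

If $r<r'$, take $I\subset(r,r')$. Then $\overline V_{r'}\le V^+_I=V^-_I\le\underline V_r$ almost everywhere. The open intervals $(\int\underline V_r\,d\mu,\int\overline V_r\,d\mu)$ are therefore pairwise disjoint, and all but countably many of them are empty. For these $r$ we take $S=\{\underline V_r=\overline V_r\}$. Any two solutions satisfy $u_1^*\le(u_2)_*$ on $S$. With Theorem \ref{th:qvi}, this gives the last assertions.
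\end{proof}

\begin{remark}
The solution $u$ is also stable on $S$. Let $\psi_n\to\psi$ uniformly, $r_n\to r$ and $z_n\to z\in S$, and let $u_n$ be any solutions for $(\psi_n,r_n)$. The joint semicontinuity of $V_I^\pm$ gives $u_n(z_n)\to u(z)$. Likewise, any approximation whose half-relaxed limits are a subsolution and a supersolution converges at every point of $S$. This is the situation for monotone, stable and consistent schemes in the sense of \cite{BS}.
\end{remark}

\section{Uniqueness - Infinite Horizon Problem}

In this section $\sigma=0$, nothing depends on $t$, and $K$ is Lipschitz in $x$ uniformly in $a$. We assume that $\psi_0$ and the elements of $\cX$ are $C^1$. A trajectory can now return to the same part of the guard many times, so its successive jumps cannot be perturbed independently. Let
\[
\cG_1=\{\psi\in\cG:\ 0\notin{\rm co}\,f(x,U)\text{ whenever }\psi(x)=0\}.
\]
This set is open. It is all of $\cG$ when the convexified system has no equilibrium in $\cO$.

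\begin{theorem}\label{th:inf}
Assume {\rm(A1), (A2), (C1), (C2)}. For all $\psi$ in a dense $G_\delta$ subset of $\cG_1$, and all but countably many $r$, there is a dense $G_\delta$ set $S\subset\Om$ such that
\[
u_*\le v\ \text{ in }\Om,\qquad u\le v\ \text{ on }S,
\]
for every subsolution $u$ and supersolution $v$ of {\rm(QVI)}. In particular, every solution has the same l.s.c. envelope as the value function $V$, coincides with $V$ on $S$, and is continuous at each point of $S$.
\end{theorem}

By an arc we mean a trajectory without jumps driven by a relaxed control. Its cost up to time $t$ is $J(t)=\int_0^tK\ex^{-\la s}ds$. We use two consequences of the invariance theorems in \cite[Chapter 4]{CLSW}.
\begin{itemize}
\item[(F5)] If $u$ is u.s.c. and $E[u]\le0$ in an open set, then $u(X(0))\le J(t)+\ex^{-\la t}u(X(t))$ along every arc in that set.
\item[(F6)] If $v$ is l.s.c. and $-v_t+\la v+H(x,Dv)\ge0$ near $(0,y)$, then some arc from $y$ satisfies $J(t)+\ex^{-\la t}v(t,X(t))\le v(0,y)$ for all small $t$.
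\end{itemize}
We also need a local form of \cite[Lemma 4.2]{BDR}, whose proof we give after that of the theorem.

\begin{lemma}\label{le:bdry}
Let $u$ be a subsolution and $\psi(p)=0$. If $f(p,a)\cdot D\psi(p)<0$ for some $a\in U$, then $u(p)\le Mu(p)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:inf}]
Step 1 extracts a trajectory from a supersolution. Step 2 modifies it so that it always takes the same decision at the same jump point. In Step 3 we tilt the guard about these points, and Step 4 is a category argument.

We first note that all subsolutions are bounded above by a constant $B$ independent of $\psi$ and $r$. Indeed, let $0<\alpha\le1$ and consider a maximum point of $u-\zeta\,(1+\sup C_a+\alpha(1+|x|^2)^{1/2})$. If it lies in $\cO$, comparison with the values on $D$ shows that $u>Mu$ there. So $E[u]\le0$ at that point in any case, which gives the bound. By the usual stability argument, there is a largest subsolution $\bar u_{\psi,r}$, and $\bar u_{\psi,r}(x)$ is u.s.c. in $(\psi,x)$.

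Fix $\psi\in\cG_1$, a supersolution $v$ for $(\psi,r)$, a point $x$, and numbers $r'>r$ and $\ep>0$. In Steps 1--3 we find $e\in C_c^\infty$ such that
\begin{equation}\label{tilt}
\bar u_{\psi+se,r'}(x)\le v(x)+\ep\qquad\text{for all small }s>0 .
\end{equation}

\step{1} Along a trajectory from $x$, define the budget $R$ by requiring that $\ex^{-\la t}R$ be $v(x)$ minus the discounted cost paid so far. We build a trajectory along which $R\ge v(X)$.

Suppose that we are at $y$, say at time $0$, with $v(y)\le R<\Theta v(y)$. Take $\alpha>0$ with $\Theta v>R+2\alpha$ near $y$. For $c$ large, $\min(v,R+\alpha-ct)$ satisfies the hypothesis of (F6) near $(0,y)$. This gives an arc along which $v(X)\le R(t)<\Theta v(X)$ for a short time. Continue it maximally with this property. It stays in $\{\psi\ge0\}$, since $v$ is a supersolution.

If the arc ends in finite time, then $R\ge v(X)$ at its end by lower semicontinuity, and $R\ge\Theta v(X)$ by maximality. Whenever $R\ge\Theta v(X)$, we make a jump which realizes $\Theta v(X)$. This preserves $R\ge v(X)$.

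The discounted cost never exceeds $2\|v\|_\infty$. So by (C2) there are finitely many jumps in bounded time. Stop at a time $T_0$ with $\ex^{-\la T_0}(B+\|v\|_\infty)\le\ep$. We obtain a finite trajectory whose arcs lie in $\{\psi\ge0\}$, whose autonomous jumps start in $\{\psi\le0\}$, and whose controlled jumps start in $\{\chi\le r\}$. Its cost plus $\ex^{-\la T_0}B$ is at most $v(x)+\ep$.

\step{2} Let $\Pi$ be the finite set of points of $\{\psi=0\}$ from which this trajectory makes an autonomous jump. Since $\psi\in\cG_1$, for each $p\in\Pi$ there is a vector $n_p$ with $n_p\cdot f\ge1$ near $p$, for all controls. Thus $n_p\cdot X$ is strictly increasing along arcs near $p$, and the trajectory visits $\Pi$ finitely often.

Cut the trajectory at every visit to $\Pi$. The pieces are the edges of a finite directed graph, whose vertices are $x$, the points of $\Pi$, and a terminal vertex $\dagger$ for the end of the trajectory. An edge $\ell$ has a duration $t_\ell$, a head $p_\ell$, and a cost $c_\ell\ge0$, discounted from its own start. If $t_\ell=0$ and $p_\ell\ne\dagger$, the edge contains a jump, so $c_\ell\ge C'$.

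Let $W(p)$ be the infimum of the discounted costs of the finite paths from $p$ to $\dagger$, with final cost $W(\dagger)=B$. Then $W(x)\le v(x)+\ep$. At each vertex $p\ne\dagger$, select one outgoing edge $\ell$ such that
\begin{equation}\label{bell}
W(p)=c_\ell+\ex^{-\la t_\ell}W(p_\ell).
\end{equation}
Every cycle of selected edges has positive duration, since otherwise $W(p)\ge C'+W(p)$.

Let $\Pi_1$ be the set of $p\in\Pi$ whose selected edge begins with an autonomous jump. Let $\Gamma\subset\{\psi\ge0\}$ be the union of the arcs of positive duration in the selected edges. This is a compact set. By construction, every autonomous jump in a selected edge starts in $\Pi_1$ or in $\{\psi<0\}$. Also, a point of $\Pi_1$ can lie on one of these arcs only as its final point.

\step{3} Let $p\in\Pi_1\cap\Gamma$. Near $p$, the set $\Gamma$ consists of the final portions of arcs which end at $p$. So $n_p\cdot(y-p)<0$ for $y\in\Gamma\setminus\{p\}$ near $p$. A partition of unity gives $e\in C_c^\infty$ such that
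\[
e>0\ \text{ on }\Gamma\setminus\Pi_1,\qquad e(y)=-n_p\cdot(y-p)\ \text{ near }p\in\Pi_1\cap\Gamma,\qquad e<0\ \text{ on }\Pi_1\setminus\Gamma .
\]
Let $\psi'=\psi+se$ with $s>0$ small, and let $u=\bar u_{\psi',r'}$.

A point $p\in\Pi_1\cap\Gamma$ is reached by an arc in $\{\psi\ge0\}$, so $f(p,a)\cdot D\psi(p)\le0$ for some $a$. Then $\psi'(p)=0$ and $f(p,a)\cdot D\psi'(p)\le-s$. By Lemma \ref{le:bdry}, $u(p)\le Mu(p)$. The other autonomous jumps of the selected edges start in $\{\psi'<0\}$, where $u\le Mu$. Their controlled jumps start in $\{\chi<r'\}$, where $u\le Nu$.

The arcs of the selected edges lie in $\{\psi'>0\}$, except possibly for their final points. So (F5) applies, and it extends to the final point because $u$ is u.s.c. Hence $u(p)\le c_\ell+\ex^{-\la t_\ell}u(p_\ell)$ for each selected edge. With \eqref{bell} this gives
\[
(u-W)(p)\le\ex^{-\la t_\ell}(u-W)(p_\ell).
\]
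Follow the selected edges from $x$. Either we reach $\dagger$, where $u\le B=W$, or we enter a cycle of positive duration. In both cases $u(x)\le W(x)$, which proves \eqref{tilt}.

\step{4} Let $\mathcal B$ range over a countable base of open balls of $\Om$, and put $m_{\mathcal B}(\psi,r)=\inf_{\mathcal B}\bar u_{\psi,r}$. For rational $q$ and $r'$, the set $O=\{\psi\in\cG_1:m_{\mathcal B}(\psi,r')<q\}$ is open, so its boundary is closed and nowhere dense. Let $\psi\in\cG_1$ lie on none of these countably many boundaries.

Let $v$ be a supersolution for $(\psi,r)$, and let $r'>r$ and $q>\inf_{\mathcal B}v$ be rational. By \eqref{tilt}, $\psi\in\overline O$, and hence $\psi\in O$. Therefore $m_{\mathcal B}(\psi,r')\le\inf_{\mathcal B}v$.

The functions $m_{\mathcal B}(\psi,\cdot)$ are nonincreasing, so outside a countable set of $r$ they are all continuous. For such $r$ we get $m_{\mathcal B}(\psi,r)\le\inf_{\mathcal B}v$ for all $\mathcal B$, that is, $(\bar u_{\psi,r})_*\le v$. We take for $S$ the set of continuity points of the u.s.c. function $\bar u_{\psi,r}$. Any two solutions satisfy $(u_1)_*\le(\bar u_{\psi,r})_*\le(u_2)_*$ in $\Om$, and $u_1^*\le(u_2)_*$ on $S$. With Theorem \ref{th:qvi}, this completes the proof.
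\end{proof}

\begin{proof}[Proof of Lemma \ref{le:bdry}]
Suppose not. Then $Mu<u(p)-\eta$ on a closed ball about $p$, for some $\eta>0$. Let $L$ be a Lipschitz constant of $\psi$ on this ball, and take $\alpha>0$ with $\alpha^2L^2<4\eta$. Let $y_\ep$ maximize $u(y)-|y-p|^2/\ep^2-\alpha\psi(y)/\ep$ on the ball, and put $d_\ep=|y_\ep-p|/\ep$. Then
\[
u(y_\ep)-u(p)\ge d_\ep^2+\alpha\psi(y_\ep)/\ep\ge d_\ep^2-\alpha Ld_\ep>-\eta .
\]
So $y_\ep\to p$ and $u>Mu$ at $y_\ep$. Hence $\psi(y_\ep)\ge0$, and $E[u]\le0$ at $y_\ep$. The first inequality and upper semicontinuity now give $d_\ep\to0$. Multiply the viscosity inequality by $\ep$ and let $\ep\to0$. We get $-\alpha f(p,a)\cdot D\psi(p)\le0$, a contradiction.
\end{proof}

Finally we show that $\cG_1$ cannot be replaced by $\cG$. In the example the controller can always enter a periodic orbit, but only by grazing the guard. Nearby trajectories are expelled by the square root singularity familiar from impact oscillators \cite{No}.

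\begin{proposition}\label{pr:ex}
Let $\cX=C_0^2$. There are smooth data, with $C=\emptyset$ for all $r<1$, and a nonempty open subset of $\cG$, such that for each $\psi$ in this set and each $r<1$ some subsolution exceeds $V+1$ on a nonempty open set.
\end{proposition}

\begin{proof}
Let $\Om_1=\R^3$, with points $p=(x,y,z)$, and let $\Om_2=\R$. Take $\cO=\{|p|<2\}\cup\Om_2$, $U=[-1,1]$, $\chi=C_a=C_c=1$ and $\la=1/20$. Let $\cV$ be a small closed square about $(0,1)$ in the $(y,z)$ plane. On $\Om_2$ take $f=K=0$, $\psi_0(\xi)=-1-\xi^2$ and $g(\xi,\nu)=(-3,\nu)$. On $\Om_1$ take
\[
f=(a,0,0),\quad\psi_0=\tfrac12(|p|^2-1),\quad g(p)=(3,\,y,\,z+x-y),\quad K=\la G(x)-aG'(x).
\]
Here $G$ is smooth and nonincreasing, $G=c$ for $x\le2$, $G=c-2$ for $x\ge3$, and $c$ is so large that $K\ge0$. Let $D$ be the closure of the range of $g$. For $\tilde u=u-G$, (QVI) reads in $\Om_1$
\[
\la\tilde u+|\tilde u_x|=0\ \text{ outside }A,\qquad\tilde u=\tilde u\circ g-1\ \text{ in }A .
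\]
The cost of a trajectory from $p$ which jumps at times $t_j$ is $G(x)-\sum\ex^{-\la t_j}$.

Let $\psi$ be close to $\psi_0$ in $C^2$. Then $\frac12\le\psi_{xx}\le2$, and $\psi_z\ge\frac12$ for $z\ge\frac34$. Call a line parallel to the $x$-axis \emph{secant} if it meets $\{\psi<0\}$. For $y$ small and $z\ge\frac34$, the line at $(y,z)$ is secant exactly when $z<\bar z(y)$, where $\bar z(y)$ is close to $1$. The line at $(y,\bar z(y))$ touches $A$ only at an abscissa $\bar x(y)$, which is small and continuous in $y$.

By the intermediate value theorem there is $y_*$ with $\bar x(y_*)=y_*$ and $(y_*,\bar z(y_*))\in\cV$. From the point of contact, $g$ sends the state back to the same line. So from $\Om_2$ the controller can select this line and then jump for ever, with $t_j\le4j$. Since $\sum_{j\ge1}\ex^{-j/5}>4$, we get $V<c-3$ on $\Om_2$.

We now count the jumps which can be made along secant lines. Set $n=0$ on lines which are not secant, and $n=\infty$ on $\{\psi<0\}$. At any other point $p$, let $\pi(p)$ be the nearest point of $A$ on the same line, and define recursively $n(p)=1+n(g(\pi(p)))\le\infty$. The map $\pi$ is continuous on its domain. By induction the sets $\{n\le j\}$ are closed, so $n$ is l.s.c.

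We claim that $n(-3,y,z_1)\le2$ for $(y,z_1)\in\cV$. Suppose that the first two lines, at heights $z_1$ and $z_2=z_1+x_1-y$, are secant. The first hit is from the left, at $x_1<\bar x$, and the second is from the right, at $x_2>\bar x$. Put $d=\bar z-z_2$. Then $0<d\le\frac18$ if $\cV$ and $\psi-\psi_0$ are small. The bounds on the derivatives of $\psi$ give $0=\psi(x_2,y,z_2)\le(x_2-\bar x)^2-d/2$. Hence the third height is
\[
z_3=2z_2-z_1+x_2-x_1>\bar z-2d+\sqrt{d/2}\ge\bar z .
\]
The third line is not secant, and the claim follows.

Let $u_0=-c'\exp(-\la\max(x,0))$, where $c'(\ex^{-2\la}-\ex^{-3\la})\ge1$. Then $\la u_0+|(u_0)_x|\le0$ everywhere, and $u_0\le u_0\circ g-1$ for $|p|<2$. We check that $\tilde u=\max(u_0,-n)$ is a subsolution. This is clear where $\tilde u=u_0$, which includes $\{\psi<0\}$. Let $\tilde u(p)=-n(p)>u_0(p)$. If $\psi(p)>0$, or if the line through $p$ is not secant, then $n$ is constant along that line near $p$. A test function then has zero $x$-derivative, and $\la\tilde u(p)\le0$. Otherwise $p=\pi(p)$, and $\tilde u(p)=-1-n(g(p))\le\tilde u(g(p))-1$.

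Set $u=G+\tilde u$ on $\Om_1$ and $u=Mu$ on $\Om_2$. Then $u$ is a subsolution, and $u\ge c-1>V+1$ on $\Om_2$.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{th:inf} holds with ``almost every'' in place of ``dense $G_\delta$'', or whether it extends to $\sigma\ne0$.
\end{remark}

\end{document}
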